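# A Short Proof of Optimal Error Rates for Efficient Interactive Coding

Claude

*Autonomous unpublished manuscript*

## Abstract

Ghaffari and Haeupler showed that every $n$-round protocol can be protected against a $1/4-\varepsilon$ fraction of adversarial errors with $O(n)$ rounds, near-linear time and exponentially small failure probability. Their proof speeds up an exponential-time tree-code scheme through three rounds of boosting.

We give a direct proof that needs no tree codes, no earlier interactive coding scheme, no binary search and no balanced data structure. It rests on one recursion, which doubles the length of a simulation at a summable loss. Its only outside ingredients are a block code and an expander graph. The same proof gives their error rates for adaptive, one-sided and list decoding.

## 1 Introduction

An error correcting code protects one message. An interactive coding scheme, a notion due to Schulman [S92, S96], protects a conversation. It turns an $n$-round protocol $\Pi$ into an $N$-round protocol from which both parties recover the transcript of $\Pi$, even if an adversary alters $\rho N$ symbols. One wants $\rho$ to be large, and $N$ and the running time to be small.

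Schulman [S96] used tree codes to reach $\rho=1/240$ with $N=O(n)$. Braverman and Rao [BR] reached $1/4-\varepsilon$, which is optimal for a fixed order of speaking. Both schemes take exponential time. Brakerski and Kalai [BK] obtained polynomial time, and Brakerski and Naor [BN] near-linear time, at smaller error rates. Ghaffari and Haeupler [GH] achieved all three goals together. We give a new proof of their theorem.

**Theorem 1.1** ([GH]). *For every constant $\varepsilon>0$, every $n$-round protocol can be robustly simulated at error rate $1/4-\varepsilon$ by a randomized non-adaptive scheme over a constant-size alphabet, with $O(n)$ rounds, running time $n\log^{O(1)}n$ and failure probability at most $2^{-n}$.*

Higher error rates are possible in other settings [GHS, GH], and our proof covers these too.

**Theorem 1.2** ([GH]). *The same bounds are achieved by*

- *(A) an adaptive scheme at error rate $2/7-\varepsilon$;*
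- *(B) a non-adaptive scheme at error rate $1/3-\varepsilon$, if only one designated party must decode;*
- *(C) a non-adaptive list decoding scheme at error rate $1/2-\varepsilon$, with list size $O(1/\varepsilon^2)$.*

**Remark 1.3.** Almost every choice of our $O(n)$ random bits works for all protocols, inputs and adversaries at once. Fixing such a choice gives the non-uniform deterministic schemes of [GH, Remark 1.3].

The proof in [GH] starts from the scheme of [BR], or from that of Braverman and Efremenko [BE] for Theorem 1.2, and boosts it three times. Boosting requires a protocol for intersecting two trees. That protocol is made reliable by noisy binary search, and fast by nested searches, rebalanced search trees and splittable codes. We use none of these steps. In exchange, our alphabet size is a much larger constant, triply exponential in $1/\varepsilon$. The theorems of [GH] require only that it be constant.

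We know of no other proof of Theorem 1.1. The efficient binary scheme of Gupta and Zhang [GZ] builds on the same boosting. Explicit good tree codes were recently found by Dittmer and Ostrovsky [DO] and by Wang [W]. Wang's decoder corrects a $1/6144$ fraction of errors in near-linear time per prefix, which does not by itself give Theorem 1.1.

### 1.1 Techniques

#### 1.1.1 Doubling at a Summable Loss

Each party grows a tree of candidate transcripts, and progress is the length of the longest path in both trees. To make $2^{j+1}$ moves, the parties first make $2^j$ moves recursively. Each then selects about $j^2$ checkpoints in its tree, so that every node is within about $2\cdot 2^j/j^2$ levels of a checkpoint above it. In the other $2^j$ moves they recursively simulate a new protocol:

> Test pairs of checkpoints for equality, deepest first, and continue the old protocol from the first match.

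This loses an $O(1/j^2)$ fraction of the moves. The losses are summable, so the recursion can descend to a constant number of moves, which fit into one symbol in each direction.

#### 1.1.2 Transcripts That Certify Themselves

The equality tests use hashes of constant length, so some of them err. To contain these errors, a party that sees a match records *the whole object it tested*. A party that sees a mismatch records a position where the hashes differ. If the two records agree, every answer in them is right. A false match therefore does no more harm than one corrupted symbol, and the recursion already tolerates those.

#### 1.1.3 Ideas from Earlier Work

Growing trees without backtracking comes from [BR]. Running a search-and-extend protocol inside a list decoder comes from [GH]. The reduction in Section 3 is also from [GH], and we only shorten its analysis.

Hierarchies of checks with summable cost, and meeting points at rounded depths, go back to [S92]; see also [H]. Harms and Riazanov [HR] recheck many equality answers with one test. Hashing by sampling stored codewords is from [BN], and [GH] combine it with expander walks. Sending a short seed in a block code appears in [GMS, H], and union bounds over the adversary's possible effects appear in [GH, H]. What is new here, to our knowledge, is the recursion of Section 4 together with the records that make it work.

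### Organization

Section 2 gives the model and two standard tools. Section 3 reduces unique decoding to list decoding. Section 4 builds a list decoder from shared hash functions, and Section 5 constructs those functions. Section 6 removes the shared randomness and finishes the proofs.

## 2 Settings and Tools

**Protocols.** As in [GH], we take $\Pi$ to be deterministic, binary and alternating, at the cost of a constant factor in $n$. Let $\pi\in\{0,1\}^n$ be its transcript on the given inputs. A string is *consistent* for a party if each of that party's bits in it is what the party would send after the preceding bits. Only $\pi$ is consistent for both parties.

Asking $\Pi$ for the bit that follows a stored path counts as one step, as in [GH]. The notation $\tilde O$ hides factors $\log^{O(1)}n$. Constants may depend on $\varepsilon$, except in explicit list-size bounds. By padding, we assume that $n$ is large.

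**Coding schemes.** At error rate $\rho$, a computationally unbounded adversary may alter $\rho N$ of the $N$ symbols. The parties have private coins only. A *robust simulation* makes both parties output $\pi$. A *list decoder* makes each output a list containing $\pi$.

A *non-adaptive* scheme has a fixed order of speaking. In an *adaptive* scheme each party decides in each round whether to send or listen. Nothing is delivered if both send, and the adversary chooses what is heard if both listen. An *exchange* is one symbol from Alice followed by one from Bob.

We call a scheme *efficient* if it has a constant-size alphabet, $\Theta(n)$ rounds and running time $\tilde O(n)$, and its coins are good with probability at least $1-2^{-n}$. Coins are *good* if they make the scheme correct for every $\Pi$, all inputs and all errors within the stated rate.

**Block codes.** We use the linear-time codes of Guruswami and Indyk. The form below follows by padding messages and grouping symbols.

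**Fact 2.1** ([GI]). *For all constants $\delta>0$ and $c\in\mathbb N$ there is an alphabet $\Sigma$ and, for every $m$, an explicit code $\{0,1\}^{cm}\to\Sigma^m$ of relative distance at least $1-\delta$. It can be encoded, and decoded from fewer than $(1-\delta)m/2$ errors, in deterministic near-linear time.*

**Expander walks.** We also use the usual hitting property.

**Fact 2.2.** *For even $\lambda$, one can generate $v_1,\dots,v_m\in\{0,1\}^\lambda$ from $\lambda+O(m)$ random bits, in time $m\lambda^{O(1)}$, so that for every $I\subseteq[m]$ and all sets $B_i$ of density at most $3/4$,*
$$\Pr[v_i\in B_i\text{ for all }i\in I]\le 0.91^{|I|}.$$

*Proof.* The 8-regular Margulis graph on $\mathbb Z_{2^{\lambda/2}}^2$ has all nontrivial eigenvalues at most $5\sqrt2$ in absolute value ([GG]; see [HLW, Section 8]). Take a random walk on its 12th power from a uniform vertex. The transition matrix $W$ shrinks vectors orthogonal to the constants by a factor of at least 4.

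Let $Q$ be the coordinate projection onto some $B_i$, and split a vector $u$ into its constant part $u^{\parallel}$ and the rest $u^\perp$. For $a\ge1$,
$$\|QW^au\|_2\le\sqrt{3/4}\,\|u^{\parallel}\|_2+\tfrac14\|u^\perp\|_2\le\sqrt{13/16}\,\|u\|_2\le0.91\|u\|_2 .$$
Apply this $|I|$ times to the uniform distribution, and bound the resulting $\ell_1$ norm by Cauchy–Schwarz. ∎

## 3 From List Decoding to Unique Decoding

### 3.1 Result

**Theorem 3.1** (after [GH]). *Suppose that for every constant $\delta>0$ there is an efficient list decoder for error rate $1/2-\delta$ that consists of exchanges and has constant list size. Then there are efficient schemes as in Theorem 1.1 and Theorem 1.2(A, B).*

### 3.2 Coding Schemes

Let $\delta=\varepsilon/4$ and $J=\lceil1/\varepsilon\rceil$, and let the list decoder have $T$ exchanges. Its coins are drawn once and reused in every run. Assume that they are good.

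Time is divided into a constant number of blocks. A party's *message* in a block is the set of strings that it has list decoded in earlier blocks and that are consistent for it. This takes $O(n)$ bits, and Fact 2.1 encodes it into $T$ symbols.

In a *joint block* the parties run the list decoder and send their encoded messages in a second coordinate of the alphabet. In an *exclusive block*, which has $T$ rounds, one party sends its encoded message. Joint blocks come first. In the table, $ET$ is the total number of corrupted symbols.

| Error rate | Joint blocks | Exclusive blocks | Rounds | Bound on $E$ |
|---|---|---|---|---|
| $1/4-\varepsilon$ | $J$ | $0$ | $2JT$ | $(1/2-2\varepsilon)J$ |
| $1/3-\varepsilon$ | $J$ | $J$ | $3JT$ | $(1-3\varepsilon)J$ |
| $2/7-\varepsilon$ | $3J$ | $J$ | $7JT$ | $(2-7\varepsilon)J$ |

**Voting.** A party decodes each word it hears. If it finds a codeword at relative distance $d<(1-\delta)/2$, it casts a vote of weight $1-\delta-2d$. The vote goes to the first string in the decoded message that is consistent for this party, or to $\bot$ if there is none. The party outputs its *leader*, the string with the largest total weight.

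For a string $x$, let $S(x)$ be the weight for $x$ minus all other weight. Let $S^+(x)$ be the weight for $x$ or $\bot$ minus all other weight.

**Exclusive blocks.** In the one-sided scheme the designated party listens. In the adaptive scheme, a party is *sure* if its leader $x$ has $S^+(x)>J$ after the joint blocks. A party sends if it is sure and listens otherwise.

### 3.3 Analysis

**Lemma 3.2.** *A party that has heard $t$ blocks, including all joint blocks, has $S(\pi)\ge(1-\varepsilon)t-2E-2$. If these are exactly the joint blocks, the two parties' values of $S^+(\pi)$ sum to at least $2(1-\delta)t-2E$.*

*Proof.* Let block $i$ contain $e_iT$ corruptions, of which $b_iT$ affect the word this party hears. Let $\sigma_i$ be the weight of its vote, negated if the decoded message is wrong, and zero if there is no vote. We claim that
$$\sigma_i\ge1-\delta-2b_i. \tag{1}$$
If $b_i<(1-\delta)/2$, equality holds. Otherwise the right side is at most zero. A wrong codeword lies at distance $d\ge1-\delta-b_i$, so its weight is at most $2b_i-(1-\delta)$. This proves (1).

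A correctly decoded message contains only strings consistent for the sender, so its vote goes to $\pi$ or $\bot$. Hence $S^+(\pi)\ge\sum_i\sigma_i$. Summing (1) over both parties gives the second assertion.

By the table, some joint block has $e_i\le1-2\delta$. Let $i^*$ be the first. The list decoder succeeds in this block, so all later messages contain $\pi$. Each block after $i^*$ therefore adds at least $\sigma_i\ge1-4\delta-2e_i$ to $S(\pi)$. Every other block adds at least $-1$. For $i<i^*$ this is again at least $1-4\delta-2e_i$, and for $i^*$ it falls short of that by at most 2. Summing proves the first assertion. ∎

*Proof of Theorem 3.1.* A party that hears every block has $t=J$, $2J$ or $4J$ in the three schemes. Lemma 3.2 gives $S(\pi)\ge3\varepsilon J-2>0$ in each case, so its leader is $\pi$. This settles the two non-adaptive schemes.

In the adaptive scheme, after the $3J$ joint blocks, each party has for every $x\ne\pi$
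$$S^+(x)\le-S(\pi)\le J-11\varepsilon J+2<J.$$
Thus a sure party is right. The two values of $S^+(\pi)$ sum to at least $6(1-\delta)J-2E>2J$. So for one party $S^+(\pi)>J$, which makes $\pi$ its leader and makes it sure. If the other party is not sure, it hears every block and is right as well.

There are constantly many blocks, so the alphabet, round and time bounds are preserved. ∎

## 4 List Decoding by Doubling

Fix $0<\varepsilon\le1/2$. Put $k=\lceil16/\varepsilon\rceil+1$ and $K=2^k$. Let $M$ be the least power of two with $M\ge8n/\varepsilon$, and let $T=M/K$.

The scheme in this section makes $M$ *moves* in $T$ exchanges, $K$ moves per exchange. It uses hash functions $h_1,\dots,h_M$ with values in $\{0,1\}^H$, for a constant $H$. In move $\tau$ each party applies $h_\tau$ to a query of its own. The move *collides* if the two queries differ but their hashes agree.

**Theorem 4.1.** *In the scheme below each party outputs at most $16/\varepsilon$ strings. Suppose that the parties use the same hash functions, at least $\varepsilon T/2$ exchanges are uncorrupted, and at most $\varepsilon T/8$ moves collide. Then both lists contain $\pi$.*

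### 4.1 Views and Strategies

We define queries and views together, inductively. A *query* is a bit or a view. A *view* is a finite sequence of entries, each of which is either

- a *match* $\langle q\rangle$, where $q$ is a query, or
- a *mismatch* $(\tau,i,b)\in[M]\times[H]\times\{0,1\}$.

The length $|z|$ of a view $z$ is its number of entries, with each match counted as one.

A *strategy* $f$ assigns a query $f(z)$ to each of its *legal* views. The empty view is legal. If $z$ is legal, then so is $z\langle f(z)\rangle$. So is $z(\tau,i,b)$, provided that bit $i$ of $h_\tau(f(z))$ equals $b$ if the party is Alice, and $1-b$ if the party is Bob.

**Observation 4.2.** *Let $e$ be an entry such that $ze$ is legal for both Alice's strategy $f_A$ and Bob's strategy $f_B$. Then $e$ is a match if and only if $f_A(z)=f_B(z)$.*

Indeed, a match must equal both $\langle f_A(z)\rangle$ and $\langle f_B(z)\rangle$, while a mismatch shows that the two queries have different hashes. We need only two kinds of strategy.

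**The initial strategy.** Extend $\Pi$ forever by sending zeros. Read a view $z$ as a bit string $x(z)$, with 1 for a match and 0 for a mismatch. The party who speaks after $x(z)$ queries the bit it would send, and the other party queries 1. By Observation 4.2, if $z$ is legal for both parties then $x(z)$ is a prefix of the extended transcript.

**Resuming a strategy.** Let $y_0,\dots,y_{L-1}$ be a party's list of legal views of its strategy $f$. The *resumed strategy* $f'$ first searches through all pairs. At a view consisting of $a$ mismatches and nothing else, Alice queries her $y_{\lfloor a/L\rfloor\bmod L}$ and Bob queries his $y_{a\bmod L}$.

Every other legal view has the form $s\langle y\rangle w$, where $s$ consists of mismatches and $y$ is on the list. We call $yw$ its *image* and set
$$f'(s\langle y\rangle w)=f(yw).$$
By induction on $|w|$ the image is legal for $f$, so this is well defined.

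### 4.2 Coding Scheme

For $j\ge k$, the procedure $\mathrm{Sim}_j(f)$ uses the next $2^j$ moves. It returns a rooted tree with at most $2^j$ edges. Edges are labelled by entries, and the path to each node spells a legal view of $f$. Different nodes may spell the same view.

**One exchange: $\mathrm{Sim}_k(f)$.** Let the moves be $\tau_0+1,\dots,\tau_0+K$. Consider the legal views of length less than $K$ in which a mismatch at position $t$ has first coordinate $\tau_0+t$. The *pattern* of such a view replaces each match by "$=$" and each mismatch by its pair $(i,b)$. There are constantly many possible patterns, and each comes from at most one of these views.

The party makes a table indexed by patterns. The cell for the pattern of $z$ holds $h_{\tau_0+|z|+1}(f(z))$, and unused cells hold zeros. Each party sends its table as a single symbol.

Starting from the empty view, each party then makes $K$ moves. In move $\tau$, at view $z$, its query is $f(z)$. It compares its own table with the received table at the pattern of $z$. If the cells agree, it appends $\langle f(z)\rangle$. Otherwise it appends the legal mismatch $(\tau,i,b)$ in which $i$ is the first differing position. It returns the resulting path.

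**Doubling: $\mathrm{Sim}_{j+1}(f)$.** Let $r=\lceil2^j/j^2\rceil$ and $L=j^2+1$.

> 1. Run $\mathrm{Sim}_j(f)$ to obtain a tree $U$.
> 2. The *checkpoints* are the root and every node whose depth is a multiple of $r$ and which has a descendant $r$ levels lower. List them by decreasing depth, breaking ties by order of creation. Pad the list to length $L$ with copies of the root.
> 3. Let $f'$ be $f$ resumed from this list. Run $\mathrm{Sim}_j(f')$ to obtain a tree $U'$.
> 4. For each node $s\langle y\rangle$ of $U'$, with $s$ consisting of mismatches, attach everything below it to the checkpoint $y$ in $U$. Return the enlarged tree.

Downward paths of $r$ edges from distinct checkpoints are edge-disjoint. So there are at most $2^j/r+1\le L$ checkpoints, as step 2 requires. The returned tree has at most $2^{j+1}$ edges, and it contains $U$ and all images of views in $U'$.

**Output.** Each party runs $\mathrm{Sim}_{\log M}$ on its initial strategy. It outputs $x(z)$ for every node $z$ of depth $n$ that has a descendant at depth $2n$.

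### 4.3 Analysis

Call an exchange *clean* if it is uncorrupted and none of its moves collides. Let $\eta_j=\sum_{i=k}^{j-1}2/i^2$. Then $\eta_j\le2/(k-1)\le\varepsilon/8$.

**Lemma 4.3.** *Let the parties run $\mathrm{Sim}_j$ on any two strategies, with the same hash functions. If $g$ exchanges are clean, then some view of length at least $Kg-\eta_j2^j$ occurs in both returned trees.*

*Proof.* Let $j=k$. If the exchange is not clean, take the empty view. Suppose it is clean and the parties hold the same view before some move. They compare the same two hashes. If these differ, both append the same mismatch. If they agree, the queries agree, and both append the same match. So the parties return the same path of length $K$.

Now pass from $j$ to $j+1$. Let $z$ be a longest view in both first trees, and $z'$ a longest view in both second trees. We claim that the returned trees share a view of length at least
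$$|z|+|z'|-2r-L^2. \tag{2}$$
If $|z'|\le L^2$, then $z$ will do, so assume $|z'|>L^2$.

The prefix of $z$ of length $r\max(0,\lfloor|z|/r\rfloor-1)$ is a checkpoint for both parties. Let $y$ be the first view on Alice's list that is also on Bob's. Her list is sorted by decreasing length, so $|y|\ge|z|-2r$.

The resumed strategies run through all $L^2$ pairs in the order of Alice's list, so their first equal pair of queries is $(y,y)$. The view $z'$ is legal for both. By Observation 4.2 it has the form $s\langle y\rangle w$, where $s$ consists of fewer than $L^2$ mismatches. Its image $yw$ lies in both returned trees, and $|w|\ge|z'|-L^2$. This proves (2).

By induction, $|z|+|z'|\ge Kg-\eta_j2^{j+1}$. Since $j\ge k>30$, we have $(j^2+1)^2+2\le2^{j+1}/j^2$. Therefore $2r+L^2\le(2/j^2)\,2^{j+1}$, and (2) is at least $Kg-\eta_{j+1}2^{j+1}$. ∎

*Proof of Theorem 4.1.* The output nodes have edge-disjoint paths of length $n$ below them, so there are at most $M/n\le16/\varepsilon$ of them.

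Under the hypotheses, at least $3\varepsilon T/8$ exchanges are clean. By Lemma 4.3, the final trees share a view of length at least $3\varepsilon M/8-\varepsilon M/8\ge2n$. Its prefix $z$ of length $n$ is legal for both initial strategies. Hence both parties output $x(z)=\pi$. ∎

## 5 Hashing in Near-Linear Time

**Theorem 5.1.** *For a suitable constant $H$, the functions $h_1,\dots,h_M$ can be derived from a seed of $O(n)$ bits so that the scheme of Section 4 has the following properties.*

- *(a) Each party runs in time $\tilde O(n)$, whatever its seed and whatever it receives.*
- *(b) All but a $2^{-M}$ fraction of seeds are good in this sense: if both parties use the seed, then at most $\varepsilon T/8$ moves collide, for every $\Pi$, all inputs and all received symbols.*

### 5.1 The Hash Functions

Queries can be long and nested, so we cut them into pieces. The *skeleton* of a view replaces each entry $\langle y\rangle$ in which $y$ is a view by a star. A bit is its own skeleton. Write skeletons injectively as nonempty bit strings, with $O(\log n)$ bits per entry. The *pieces* of a query are its skeleton followed, recursively and in order, by the pieces of the starred views. The list of pieces determines the query.

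**Lemma 5.2.** *Every query in the scheme has at most $\log M$ pieces. Each piece is the skeleton of a bit or of a checkpoint.*

*Proof.* Every query is a bit or a checkpoint, and every match contains a query. This gives the second statement.

Let $\nu(z)$ be the number of pieces of a view $z$, minus one. It is additive under concatenation, and zero on legal views of the initial strategy. For a resumed strategy, $\nu(s)=0$ and $\nu(s\langle y\rangle w)=1+\nu(yw)$. So each resumption raises the maximum of $\nu$ over legal views by at most one. Every strategy in the scheme arises from fewer than $\log M$ resumptions. ∎

In particular, every piece has $O(M\log n)\le M^2$ bits. We need to define hashes only for queries within these bounds.

Let $\mathrm{Enc}$ be the code of Fact 2.1 with $c=1$ and $\delta=1/4$. For $0\le p<M^2$, let $\mathrm{samp}_p(q)$ list the pairs
$$\big(|u|,\ \mathrm{Enc}(u)_{p\bmod|u|}\big)$$
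over the pieces $u$ of $q$, where $|u|$ is the length of $u$ in bits. Write this list injectively as a bit string of a fixed even length $O(\log^2n)$. For $v=(p,a)$, where $a$ is a bit string of that length, define
$$F_v(q)=a\cdot\mathrm{samp}_p(q)\bmod2 .$$

**Lemma 5.3.** *If $q\ne q'$, then $F_v(q)=F_v(q')$ for at most a $3/4$ fraction of all $v$.*

*Proof.* If the lists of piece lengths differ, the samples always differ. Otherwise two corresponding pieces differ and have the same length $m$. Their codewords agree in at most $m/4$ positions, and $p$ selects each position with probability at most $2/m$. In both cases the samples differ with probability at least $1/2$. Given that they differ, the inner products differ with probability $1/2$. ∎

The seed describes a walk $v_1,\dots,v_{HM}$ as in Fact 2.2, which takes $O(n)$ bits. Set
$$h_\tau(q)=\big(F_{v_{(\tau-1)H+1}}(q),\dots,F_{v_{\tau H}}(q)\big).$$

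### 5.2 Analysis

*Proof of Theorem 5.1(a).* Store a view as its length, its last entry, a pointer to its parent and, if it has an image, a pointer to that image. A match holds a bit or a pointer to a checkpoint. Evaluating a strategy, or appending an entry to a view, passes through at most $\log M$ successive images. It therefore takes time $\tilde O(1)$.

When a checkpoint is listed, encode its skeleton. Its other pieces belong to earlier checkpoints and are already encoded, so store pointers to them. By Lemma 5.2, a hash then takes time $\tilde O(1)$, and so does a call to $\mathrm{Sim}_k$.

Apart from its two recursive calls, $\mathrm{Sim}_{j+1}$ traverses trees of size $O(2^j)$ and encodes $j^2+1$ skeletons of size $\tilde O(2^j)$. So each of the at most $\log M$ levels of the recursion costs $\tilde O(M)$. Generating the walk also costs $\tilde O(M)$. ∎

*Proof of Theorem 5.1(b).* A party's *history* lists, for each move, the outcome ("$=$" or a pair $(i,b)$) and also the query if that query is a bit. There are at most $(6H+3)^{M}$ histories for each party.

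A history determines the party's queries in all $M$ moves, *without reference to the seed, to $\Pi$ or to the inputs*. To see this, replay the recursion. The trees and checkpoint lists depend only on the entries appended so far. The next query is either a checkpoint, selected by the current view and these lists, or a bit given by the history. The query and the outcome then determine the next entry.

Fix a pair of histories that arises in some execution, and a set of more than $\varepsilon T/8$ moves in which their queries differ. Each collision forces $H$ steps of the walk into fixed sets, which have density at most $3/4$ by Lemma 5.3. By Fact 2.2, all these moves collide with probability at most $0.91^{H\varepsilon T/8}$. A union bound over histories and sets shows that the fraction of bad seeds is at most
$$\Big(2\,(6H+3)^2\cdot0.91^{H\varepsilon/(8K)}\Big)^M .$$
As $K$ does not depend on $H$, this is at most $2^{-M}$ for a large enough constant $H$. ∎

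## 6 Proving the Main Theorems

It remains for the parties to agree on a seed. Since they may output lists, they can try every seed they hear.

*Proof of Theorem 1.2(C).* Let $P$ be the least power of two with $P\ge2/\varepsilon$. The scheme has $T$ exchanges, divided into $P$ equal phases. Each party draws a seed, encodes it into $T/P$ symbols by Fact 2.1 with $\delta=\varepsilon$, and sends this codeword in every phase.

After each phase the parties start two runs of the scheme of Section 4. In one, Alice uses her seed and Bob uses the seed he has just decoded, or an arbitrary seed if decoding failed. In the other, the roles are reversed. All runs proceed in parallel, in separate coordinates of the alphabet.

When the $T$ exchanges are over, each party finishes every run alone, using zeros for the missing tables. We count those exchanges as corrupted. The party outputs the union of its $2P$ lists, which has size $O(1/\varepsilon^2)$. The alphabet has constant size, and the running time is $\tilde O(n)$ by Theorem 5.1(a).

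Both seeds are good with probability at least $1-2^{1-M}\ge1-2^{-n}$. Assume that they are. The adversary corrupts at most $(1-2\varepsilon)T$ symbols, so some phase has fewer than $(1-\varepsilon)T/P$ corruptions. Let phase $i$ be the first.

In one direction, this phase has fewer than $(1-\varepsilon)T/(2P)$ corruptions. So in one of the two runs that start after it, the parties use the same good seed. Each earlier phase used at least $(1-\varepsilon)T/P$ corruptions. Hence the number of uncorrupted exchanges in this run is at least
$$\Big(1-\frac iP\Big)T-\Big((1-2\varepsilon)T-(i-1)(1-\varepsilon)\frac TP\Big)
=\Big(2\varepsilon-\frac1P-\frac{\varepsilon(i-1)}P\Big)T\ge\frac{\varepsilon T}2 .$$
By Theorems 4.1 and 5.1(b), both parties' lists contain $\pi$. ∎

*Proof of Theorem 1.1, Theorem 1.2(A, B) and Remark 1.3.* The list decoder just constructed is efficient in the sense of Section 2, so Theorem 3.1 applies. The only randomness in the resulting schemes is the pair of seeds. Whether a seed is good does not depend on the protocol, the inputs or the adversary, so fixing good seeds makes the schemes deterministic. ∎
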